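# A short proof of the effective Dirac dynamics in strained honeycomb media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Miao and Zhu proved that wave packets at a Dirac point of a slowly strained honeycomb medium follow a magnetic Dirac equation, with error $O(\varepsilon)$ in $H^s$ for times $O(1/\varepsilon)$. We give a short, self-contained proof based on one corrector and integration by parts along a lattice vector. It needs no Floquet–Bloch decomposition and no splitting of the spectrum, and it treats zero and nonzero potentials together. It also removes the decay hypothesis on the envelope and extends the approximation to times $o(\varepsilon^{-2})$.

## 1. Setting and result

We use the setting of [1]. Repeated indices are summed, the dot product is bilinear, and $\sigma_0=I,\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

**The medium.** Let $\tau=e^{2\pi i/3}$ and let $R$ be the clockwise rotation by $2\pi/3$. Let $\Lambda$ be the lattice generated by $v_1\neq0$ and $v_2=-R^{-1}v_1$, with cell $\Omega$. Let $K$ be a vertex of the Brillouin zone, so that
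$$e^{iK\cdot v_1}=\tau^{\pm1}\neq1. \tag{1}$$
Let $\mathcal B$ be the space of smooth functions with $\Psi(y+v)=e^{iK\cdot v}\Psi(y)$ for $v\in\Lambda$. Its inner product is $\langle\Psi,\Psi'\rangle=\int_\Omega\overline\Psi\Psi'$.

Let $L_0=-\nabla\cdot A\nabla+V$. The coefficients are smooth and $\Lambda$-periodic, $A=(a_{jl})$ is Hermitian and positive definite, $V\ge0$, and
$$A(-y)=\overline{A(y)},\qquad A(R^Ty)=R^TA(y)R,\qquad V(-y)=V(R^Ty)=V(y).$$
Define a vector $\mathcal A$ and a matrix $\mathfrak A$ of operators on $\mathcal B$ by
$$i\mathcal A_jf=a_{jl}\partial_lf+\partial_l(a_{lj}f),\qquad \mathfrak A_{jk}f=\partial_l(a_{lj}\partial_kf)+\partial_k(a_{jl}\partial_lf).$$

Let $(K,E)$ be a Dirac point. We use only the following part of the definition: the kernel of $L_0-E$ in $\mathcal B$ has an orthonormal basis $\Phi_1,\Phi_2$ with
$$\Phi_1(R^Ty)=\tau\Phi_1(y),\qquad \Phi_2(y)=\overline{\Phi_1(-y)},\qquad \nu:=\tfrac12\overline{\langle\Phi_1,\mathcal A\Phi_2\rangle}\cdot(1,i)^T>0.$$
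By (1), $\Phi_1$ is not constant, so $E>0$. Put $\omega=\sqrt E$.

**The strain.** Let $u:\mathbb R^2\to\mathbb R^2$ be a deformation with $U=Du\in C_b^\infty$. Assume $0<\varepsilon\le1$ and $\varepsilon\sup\|U\|\le\frac12$. Set
$$M(Y)=(I+\varepsilon U(Y))^{-1},\qquad J(Y)=\det M(Y).$$
With $M$ and $J$ evaluated at $Y=\varepsilon y$, the strained wave equation is
$$\begin{gathered}
\partial_t^2\varphi-J^{1/2}\nabla\cdot\big(J^{-1}MAM^T\nabla(J^{1/2}\varphi)\big)+V\varphi=0,\\
\varphi(0)=\varepsilon J^{-1/2}\alpha_{0,k}(\varepsilon y)\Phi_k(y),\qquad \partial_t\varphi(0)=i\omega\varphi(0).
\end{gathered}\tag{2}$$

**The effective equation.** Let $\alpha=(\alpha_1,\alpha_2)^T$ solve
$$2i\omega\,\partial_T\alpha+\mathcal D\alpha=0,\qquad \alpha(Y,0)=\alpha_0(Y), \tag{3}$$
where
$$\mathcal D=\begin{pmatrix}p&-i\nu(\partial_{Y_1}+i\partial_{Y_2})+z\\ -i\nu(\partial_{Y_1}-i\partial_{Y_2})+\bar z&p\end{pmatrix},$$
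$$p=\operatorname{Tr}\big(U(\xi\sigma_0+\xi^\#\sigma_2)\big),\qquad z=\mu\operatorname{Tr}\big(U(\sigma_3-i\sigma_1)\big).$$
The constants $\mu,\xi,\xi^\#$ are the matrix elements of $\mathfrak A$ given in (6) below. This is equation (3.3) of [1]. The effective solution is
$$\varphi_{\rm eff}(y,t)=\varepsilon J^{-1/2}e^{i\omega t}\alpha_k(\varepsilon y,\varepsilon t)\Phi_k(y).$$

> **Theorem.** Let $s\ge2$ be an integer and let $\alpha_0\in H^{s+2}(\mathbb R^2;\mathbb C^2)$. Then (2) has a unique solution $\varphi\in C([0,\infty);H^s)$, and for all $t\ge0$,
> $$\|\varphi(t)-\varphi_{\rm eff}(t)\|_{H^s}\le C\,\varepsilon\,(1+\varepsilon t)(1+\varepsilon^{s-1}t)\,\|\alpha_0\|_{H^{s+2}}. \tag{4}$$
> The constant $C$ does not depend on $\varepsilon$, $t$ or $\alpha_0$. The case $V\equiv0$ is included.

### Previous results

Fefferman and Weinstein constructed Dirac points [2] and justified the Dirac dynamics for the unstrained Schrödinger equation [3]. Dirac points of divergence-form operators were treated in [4], and the wave equation with a first-order perturbation in [5]. Guglielmon, Rechtsman and Weinstein derived the effective Hamiltonian for strained photonic crystals [6]. Recent related work covers tight-binding dynamics [7, 8] and quasimodes of two-scale Schrödinger operators [9].

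For (2), the best result I know is due to Zhang, Miao and Zhu. They prove
$$\sup_{0\le t\le\rho/\varepsilon}\|\varphi(t)-\varphi_{\rm eff}(t)\|_{H^s}\le C\varepsilon$$
for every $\rho>0$, in two cases.

- **[1, Theorem 3.1].** Here $V\not\equiv0$, $s=2N\ge2$, and $\alpha_0\in H^{2N+2}\cap H^4_{1+\delta}$ with $\delta>0$. The second space carries the weight $(1+|Y|)^{1+\delta}$, and $C$ is proportional to the sum of the two norms.
- **[1, Theorem 3.2].** Here $V\equiv0$, $s\ge0$, and $\alpha_0$ is a Schwartz function.

Their proof, the only one known to me, splits the spectrum of the strained operator into three windows. It compares the middle window with that of $L_0$ through resolvent estimates and the Helffer–Sjöstrand formula. It then splits the Brillouin zone into three regions and expands the Bloch modes near the cone. The case $V\equiv0$ requires a further decomposition and an auxiliary resolvent construction.

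### What is new

The Theorem contains both results, since for $t\le\rho/\varepsilon$ the right side of (4) is at most $C(1+\rho)^2\varepsilon\|\alpha_0\|_{H^{s+2}}$. It needs no weighted norm. For $s\ge3$ the error tends to zero whenever $t=o(\varepsilon^{-2})$.

The main contribution is the proof, which uses none of the spectral machinery just described. A first-order corrector reduces the residual to $O(\varepsilon^2)$. This step is classical [10]; see [11] for Bloch wave packets and [8, 12] for Dirac points. It is not enough by itself. When $V\equiv0$, the wave propagator has norm $t$ on $L^2$, and Duhamel's formula gives only $\varepsilon^2t^2$, which is of order one at $t=1/\varepsilon$.

Lemma 3 removes this loss. By (1), *every function in $\mathcal B$ is a derivative of a function in $\mathcal B$*. Every packet is therefore a derivative up to a small remainder, and the propagator does not grow on derivatives. Writing a source in divergence form is a familiar device in homogenization; see, for example, [13].

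From [1] I keep the idea of propagating the error with the strained operator, but I use no result of that paper. The external tools are the spectral theorem, the Fredholm alternative on the cell, and the interior elliptic estimate stated in Lemma 2.

Below, $\lesssim$ and $\approx$ hide constants independent of $\varepsilon$, time and the envelopes.

## 2. Routine preliminaries

Let $P$ be the orthogonal projection of $\mathcal B$ onto $\operatorname{span}(\Phi_1,\Phi_2)$. On functions of $(Y,y)$, with $P,\mathcal A,\mathfrak A$ acting in $y$, define
$$L_1=-i\mathcal A\cdot\nabla_Y+\operatorname{Tr}(U(Y)\mathfrak A).$$
The first lemma is the symmetry computation of [1, 2, 4, 6]. We include it for completeness.

**Lemma 1.** *The function $p$ is real, and*
$$PL_1(\alpha_k\Phi_k)=(\mathcal D\alpha)_k\Phi_k. \tag{5}$$

*Proof.* Put $F_k=A\nabla\Phi_k$. Integration by parts on the cell gives
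$$c_{kl}:=\langle\Phi_k,\mathcal A\Phi_l\rangle=-i\int_\Omega\big(\overline{\Phi_k}F_l-\Phi_l\overline{F_k}\big),$$
$$B_{kl}:=\langle\Phi_k,\mathfrak A\Phi_l\rangle=-\int_\Omega\big(\overline{F_k}\,(\nabla\Phi_l)^T+F_l\,(\nabla\overline{\Phi_k})^T\big).$$
Thus $c_{lk}=\overline{c_{kl}}$ and $B_{lk}=\overline{B_{kl}}$ entrywise. Also $B_{22}=B_{11}$, because $\nabla\Phi_2(y)=-\overline{(\nabla\Phi_1)(-y)}$ and $F_2(y)=-\overline{F_1(-y)}$.

The substitution $y\mapsto R^Ty$ multiplies $\Phi_k$ by $\tau^k$, and it multiplies $\nabla\Phi_k$ and $F_k$ by $\tau^kR^T$. The integrands are periodic, so
$$Rc_{kl}=\tau^{l-k}c_{kl},\qquad RB_{kl}R^T=\tau^{l-k}B_{kl}.$$
The eigenvectors of $R$ are $\zeta=(1,i)^T$ and $\bar\zeta$, with eigenvalues $\tau$ and $\bar\tau$. Hence $c_{11}=c_{22}=0$, and $c_{12}=\nu\zeta$ by the definition of $\nu$.

The map $B\mapsto RBR^T$ has the eigenbasis
$$\zeta\bar\zeta^T=\sigma_0+\sigma_2,\qquad \bar\zeta\zeta^T=\sigma_0-\sigma_2,\qquad \bar\zeta\bar\zeta^T=\sigma_3-i\sigma_1,\qquad \zeta\zeta^T=\sigma_3+i\sigma_1,$$
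with eigenvalues $1,1,\tau,\bar\tau$. Therefore there are constants $\xi,\xi^\#,\mu$ with
$$B_{11}=B_{22}=\xi\sigma_0+\xi^\#\sigma_2,\qquad B_{12}=\overline{B_{21}}=\mu(\sigma_3-i\sigma_1). \tag{6}$$
So $\mathcal D_{kl}=-ic_{kl}\cdot\nabla_Y+\operatorname{Tr}(UB_{kl})$, which is (5). Since $B_{11}$ is real, so is $p$. ∎

Next we remove the factors $J^{\pm1/2}$ from (2). Call a function of $Y$ a *slow coefficient* if it and each of its derivatives are bounded uniformly in $\varepsilon$. The entries of $M$ and all powers of $J$ are slow coefficients. Hence multiplication by $J^{\pm1/2}$ is uniformly bounded on each $H^m$, and it suffices to study $w=J^{1/2}\varphi$. This function solves $\partial_t^2w+Lw=0$, where
$$L=-J\,\nabla\cdot J^{-1}MAM^T\nabla+V.$$

Give $L^2(\mathbb R^2)$ the inner product $(f,h)=\int\bar fh\,J^{-1}dy$. Its norm $\|\cdot\|$ is uniformly equivalent to the usual one. Then $L$ is the nonnegative self-adjoint operator associated with the closed form
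$$\int\big(\overline{M^T\nabla f}\cdot AM^T\nabla f+V|f|^2\big)J^{-1}dy,\qquad f\in H^1.$$
So $S=\sqrt L$ has domain $H^1$, and
$$\|\nabla f\|\lesssim\|Sf\|\lesssim\|f\|_{H^1}. \tag{7}$$

**Lemma 2.** *Let $m\ge0$ be an integer.*

*(a) The domain of $S^m$ is $H^m$, and $\|f\|_{H^m}\approx\|f\|+\|S^mf\|$.*

*(b) For $\alpha_0\in H^m$, the solution of (3) lies in $C^j(\mathbb R;H^{m-j})$ for $0\le j\le m$, and $\|\alpha(T)\|_{H^m}\lesssim\|\alpha_0\|_{H^m}$ for all $T$.*

*Proof.* (a) The case $m=0$ is trivial and $m=1$ is (7). The standard elliptic estimate says that if $f\in H^{m+1}$ and $Lf\in H^m$, then $f\in H^{m+2}$ and
$$\|f\|_{H^{m+2}}\lesssim\|Lf\|_{H^m}+\|f\|_{H^{m+1}}.$$
This is [14, Theorem 8.10] for the operator $-\nabla\cdot\operatorname{Re}(MAM^T)\nabla$, summed over a uniform cover by unit balls. That operator differs from $L$ by terms of order at most one, since $\operatorname{Im}(MAM^T)$ is antisymmetric. The constant depends only on ellipticity and on bounds for derivatives of the coefficients, so it is uniform in $\varepsilon$. The reverse inequality is clear, and (a) follows by induction.

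(b) Write $\mathcal D=\mathcal D_0+B(Y)$, where $B\in C_b^\infty$ is Hermitian and $\mathcal D_0$ is a self-adjoint Fourier multiplier with $\mathcal D_0^2=-\nu^2\Delta$. Then $\mathcal D$ is self-adjoint with domain $H^1$, and $\|a\|_{H^{m+1}}\approx\|\mathcal Da\|_{H^m}+\|a\|_{H^m}$. By induction, $H^m$ is the domain of $\mathcal D^m$, with equivalent norm $\|a\|_{L^2}+\|\mathcal D^ma\|_{L^2}$. The solution $\alpha(T)=e^{iT\mathcal D/(2\omega)}\alpha_0$ conserves this norm and has the stated regularity. ∎

Define $W(t)=\sin(tS)/S$ by the spectral theorem. For $t\ge0$ we have $\|W(t)\|\le t$ and $\|SW(t)\|\le1$. By Lemma 2(a), $\cos(tS)$ is uniformly bounded on each $H^m$.

Every $\eta\in C([0,t];H^2)\cap C^2([0,t];L^2)$ satisfies Duhamel's formula
$$\eta(t)=\cos(tS)\eta(0)+W(t)\dot\eta(0)+\int_0^tW(t-t')(\ddot\eta+L\eta)(t')\,dt'. \tag{8}$$
To see this, differentiate $\cos((t-t')S)\eta(t')+W(t-t')\dot\eta(t')$ in $t'$. In particular, for $w(0)\in H^s$ and $\dot w(0)=i\omega w(0)$, the unique solution in $C([0,\infty);H^s)$ is $w=(\cos(tS)+i\omega W(t))w(0)$.

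## 3. The propagator on packets

For a function $g(Y,y)$, define the *packet*
$$[g](y)=\varepsilon\,g(\varepsilon y,y).$$
Every $\Psi\in\mathcal B$ is bounded with all its derivatives. Scaling and the Leibniz rule therefore give
$$\|[a\Psi]\|_{H^m}\lesssim\|a\|_{H^m}\qquad\text{for } a=a(Y). \tag{9}$$

**Lemma 3.** *Fix $\Psi\in\mathcal B$ and an integer $m\ge1$. For all $a\in H^m$ and $t\ge0$,*
$$\|W(t)[a\Psi]\|_{H^{m+1}}\lesssim(1+\varepsilon^mt)\,\|a\|_{H^m}.$$

*Proof.* By Lemma 2(a) and (9),
$$\|S^{m+1}W(t)[a\Psi]\|\le\|S^m[a\Psi]\|\lesssim\|a\|_{H^m}.$$
So only the $L^2$ norm remains to be bounded.

Let $\partial$ denote the derivative along $v_1$. By (1) we may define $\mathcal I:\mathcal B\to\mathcal B$ by
$$(\mathcal I\Psi)(y)=\frac1{e^{iK\cdot v_1}-1}\int_0^1\Psi(y+\theta v_1)\,d\theta.$$
Since $\Psi(y+v_1)-\Psi(y)=(e^{iK\cdot v_1}-1)\Psi(y)$, we have $\partial\mathcal I\Psi=\Psi$. Hence, for $b=b(Y)$,
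$$[b\Psi]=\partial[b\,\mathcal I\Psi]-\varepsilon[(\partial b)\,\mathcal I\Psi]. \tag{10}$$
Take $b=J^{-1}a$ and apply (10) $m$ times, each time to the last term. With (9), this gives
$$J^{-1}[a\Psi]=\partial F+\varepsilon^mG,\qquad \|F\|_{H^1}+\|G\|\lesssim\|a\|_{H^m}.$$

Let $\|h\|=1$ and $f=W(t)h$. Then $\|f\|\le t$, and $\|\nabla f\|\lesssim\|Sf\|\le1$ by (7). Since $W(t)$ is self-adjoint,
$$\big|(W(t)[a\Psi],h)\big|=\Big|\int\big(-\bar F\,\partial f+\varepsilon^m\bar Gf\big)\,dy\Big|\lesssim(1+\varepsilon^mt)\|a\|_{H^m}.$$
Taking the supremum over $h$ completes the proof. ∎

## 4. Proof of the Theorem

**Step 1: expand the operator.** The chain rule gives $L[g]=[\mathbb Lg]$, where
$$\mathbb L=-(\nabla_y+\varepsilon\nabla_Y+\varepsilon^2q)\cdot MAM^T(\nabla_y+\varepsilon\nabla_Y)+V.$$
Here $q=\varepsilon^{-1}J\nabla_Y(J^{-1})=J\nabla_Y(\operatorname{Tr}U+\varepsilon\det U)$ is a slow coefficient. Insert the identity $M=I-\varepsilon U+\varepsilon^2U^2M$. The coefficient of $\varepsilon$ is
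$$-\nabla_Y\cdot A\nabla_y-\nabla_y\cdot A\nabla_Y+\nabla_y\cdot(UA+AU^T)\nabla_y=L_1.$$
Hence
$$\mathbb L=L_0+\varepsilon L_1+\varepsilon^2L_2. \tag{11}$$
The operator $L_2$ has order at most two in $(Y,y)$. Its coefficients are finite sums of products of a slow coefficient and a fixed smooth periodic function.

**Step 2: add a corrector.** The operator $L_0$ is elliptic and self-adjoint on the cell with $K$-quasi-periodic boundary conditions. The Fredholm alternative and elliptic regularity give a linear map $Q:\mathcal B\to\mathcal B$ with $(L_0-E)Q=1-P$. Set
$$g_0=\alpha_k\Phi_k,\qquad g_1=-QL_1g_0,\qquad g=g_0+\varepsilon g_1,\qquad w_{\rm app}(t)=e^{i\omega t}[g(\varepsilon t)].$$
We have $(L_0-E)g_0=0$. By (5) and the Dirac equation (3),
$$(L_0-E)g_1+(2i\omega\partial_T+L_1)g_0=(2i\omega\partial_T+PL_1)g_0=0.$$
So the terms of order $1$ and $\varepsilon$ in $\big((i\omega+\varepsilon\partial_T)^2+\mathbb L\big)g$ vanish, and
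$$(\partial_t^2+L)w_{\rm app}=\varepsilon^2e^{i\omega t}[r(\varepsilon t)],\qquad r=(2i\omega\partial_T+L_1)g_1+(\partial_T^2+L_2)g. \tag{12}$$

To count derivatives, say that a function has *order $n$* if it is a finite sum of terms
$$b(Y)\,\partial_Y^\gamma\alpha_k(Y,T)\,\Psi(y),\qquad |\gamma|\le n,$$
with $b$ a slow coefficient and $\Psi\in\mathcal B$ fixed. The operators $Q$ and $\partial_y$ preserve the order, as does multiplication by slow or periodic coefficients. The operator $\partial_Y$ raises it by one, and by (3) so does $\partial_T$. Thus $g_1$ has order 1, $h:=i\omega g_1+\partial_Tg$ has order 2, and $r$ has order 3.

By Lemma 2(b), $h$ and $r$ are finite sums of terms $a\Psi$ with
$$\sup_T\|a(T)\|_{H^{s-1}}\lesssim\|\alpha_0\|_{H^{s+2}}. \tag{13}$$
The same lemma and (9) give $\|[g_1(T)]\|_{H^s}\lesssim\|\alpha_0\|_{H^{s+1}}$. They also show that $w_{\rm app}$ has the regularity required in (8).

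**Step 3: apply Duhamel's formula.** The difference $\eta=w_{\rm app}-w$ has the source term (12) and the initial data
$$\eta(0)=\varepsilon[g_1(0)],\qquad \dot\eta(0)=\varepsilon[h(0)].$$
Since $J^{1/2}\varphi_{\rm eff}=w_{\rm app}-\varepsilon e^{i\omega t}[g_1(\varepsilon t)]$, formula (8) gives
$$\begin{aligned}
J^{1/2}(\varphi_{\rm eff}-\varphi)(t)={}&\varepsilon\cos(tS)[g_1(0)]-\varepsilon e^{i\omega t}[g_1(\varepsilon t)]\\
&+\varepsilon W(t)[h(0)]+\varepsilon^2\int_0^te^{i\omega t'}W(t-t')[r(\varepsilon t')]\,dt'.
\end{aligned}\tag{14}$$
The first two terms on the right have $H^s$ norm $\lesssim\varepsilon\|\alpha_0\|_{H^{s+1}}$. By (13) and Lemma 3 with $m=s-1$, the last two have $H^s$ norm
$$\lesssim(\varepsilon+\varepsilon^2t)(1+\varepsilon^{s-1}t)\,\|\alpha_0\|_{H^{s+2}}.$$
This proves (4). ∎

Taking $s=2N$ gives [1, Theorem 3.1]. For Schwartz data the Theorem applies with every integer $s\ge2$, so the $O(\varepsilon)$ bound holds for every real $s$. The solution then lies in $C^j([0,\infty);H^m)$ for all $j$ and $m$, so it is smooth. It is unique among smooth solutions by the usual finite speed of propagation. This gives [1, Theorem 3.2].

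## 5. Two by-products

Neither result in this section is needed for the Theorem.

**The Schrödinger equation.** Consider $i\partial_tw=Lw$ with $w(0)=[g_0(0)]$, where now $i\partial_T\alpha=\mathcal D\alpha$. Adding a constant to $V$ only changes a common phase, so we may assume $V\ge0$. With the same corrector,
$$(L-i\partial_t)\big(e^{-iEt}[g(\varepsilon t)]\big)=\varepsilon^2e^{-iEt}\big[(L_1-i\partial_T)g_1+L_2g\big].$$
The function in the last bracket has order 3. By Lemma 2(a), $e^{-itL}$ is uniformly bounded on $H^s$. Duhamel's formula and (9) give, for every integer $s\ge0$,
$$\big\|w(t)-e^{-iEt}[g_0(\varepsilon t)]\big\|_{H^s}\lesssim\varepsilon(1+\varepsilon t)\|\alpha_0\|_{H^{s+3}}.$$
This contains [1, Theorem C.1].

**The constant pseudo-magnetic field.** The deformation $u(Y)=(0,\beta Y_1^2)$, used to produce Landau levels, is excluded in [1, §7.1] because $U$ is unbounded. The proof above covers it in $L^2$.

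**Proposition.** *Let $u(Y)=(0,\beta Y_1^2)$, let $\alpha_0$ be a Schwartz function, and realize $L$ as the Friedrichs extension from the Schwartz space. Then, for $0<\varepsilon\le1$ and $\rho>0$,*
$$\sup_{0\le t\le\rho/\varepsilon}\|\varphi(t)-\varphi_{\rm eff}(t)\|_{L^2}\le C_{\rho,\alpha_0}\,\varepsilon.$$

*Proof.* Here $U^2=0$, so $M=I-\varepsilon U$ and $J=1$. The identities (5), (11) and (12) still hold, with polynomials in $(\varepsilon,Y)$ in place of slow coefficients.

The system (3) is symmetric hyperbolic with constant principal part and linear potential. By finite propagation speed, data in $C_c^\infty$ give smooth solutions with compact support in $Y$. The commutator of $\mathcal D$ with $Y^\gamma\partial_Y^{\gamma'}$ is a combination, with constant matrix coefficients, of such operators with smaller $|\gamma|+|\gamma'|$. Induction and the $L^2$ energy estimate therefore bound each Schwartz seminorm of $\alpha(T)$, for $T\le\rho$, by finitely many seminorms of $\alpha_0$. By density this extends to Schwartz data. Thus all envelopes in $g_0,g_1,h,r$ stay bounded in the Schwartz space, and (14) remains valid.

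Finally, $\|M^T\nabla f\|\lesssim\|Sf\|$, and $|\nabla f|\lesssim(1+|\varepsilon y|)\,|M^T\nabla f|$ pointwise. The duality argument of Lemma 3, with a single use of (10), gives
$$\|W(t)[a\Psi]\|\lesssim\|(1+|Y|)a\|_{L^2}+\varepsilon t\,\|\nabla a\|_{L^2}.$$
So each term in (14) is $O(\varepsilon)$ in $L^2$ for $t\le\rho/\varepsilon$. ∎

## References

1. C. Zhang, B. Miao, Y. Zhu, *Pseudo-magnetic fields and effective dynamics in strained honeycomb structures*, arXiv:2511.15152.
2. C. L. Fefferman, M. I. Weinstein, *Honeycomb lattice potentials and Dirac points*, J. Amer. Math. Soc. 25 (2012).
3. C. L. Fefferman, M. I. Weinstein, *Wave packets in honeycomb structures and two-dimensional Dirac equations*, Comm. Math. Phys. 326 (2014).
4. J. P. Lee-Thorp, M. I. Weinstein, Y. Zhu, *Elliptic operators with honeycomb symmetry: Dirac points, edge states and applications to photonic graphene*, Arch. Ration. Mech. Anal. 232 (2019).
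5. P. Xie, Y. Zhu, *Wave packet dynamics in slowly modulated photonic graphene*, J. Differential Equations 267 (2019).
6. J. Guglielmon, M. C. Rechtsman, M. I. Weinstein, *Landau levels in strained two-dimensional photonic crystals*, Phys. Rev. A 103 (2021).
7. G. Bal, P. Cazeaux, D. Massatt, S. Quinn, *Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation*, arXiv:2602.08073.
8. G. Bal, P. Cazeaux, D. Massatt, S. Quinn, *Effective Hamiltonians and asymptotic band coupling*, arXiv:2611.28328.
9. L. Meng, *Approximate eigenfunctions for some aperiodic crystals*, arXiv:2607.08320.
10. A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
11. G. Allaire, M. Palombaro, J. Rauch, *Diffractive geometric optics for Bloch wave packets*, Arch. Ration. Mech. Anal. 202 (2011).
12. J. Arbunich, C. Sparber, *Rigorous derivation of nonlinear Dirac equations for wave propagation in honeycomb structures*, J. Math. Phys. 59 (2018).
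13. A. Benoit, A. Gloria, *Long-time homogenization and asymptotic ballistic transport of classical waves*, arXiv:1701.08600.
14. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
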